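\documentstyle[preprint,tighten,aps,prb,eqsecnum]{revtex}

\begin{document}

\title{Screening of the thermal dephasing of composite fermions by Landau quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Thermal gauge fluctuations suppress the quantum oscillations of
composite fermions. For Coulomb interactions, the suppression factor of
Lee, Mucciolo, and Smith scales as $p^{-t}$, where $p\gg1$ is the
composite-fermion filling factor, $t=T/T_0$,
$T_0=e^2/8\pi\epsilon R_c$, and $R_c$ is the cyclotron radius. We
include the reaction of the Landau levels on the slow gauge fluctuations
to all orders. The semiclassical problem becomes a sine-Gordon theory for
the flux through a cyclotron orbit, for which we prove upper and lower
bounds. The factor $p^{-t}$ is asymptotically exact for $t>1$ and fails
for every $t<1$. There the depletion of the density of states is of order
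$p^{-t/(2-t)}$, so that the apparent mass interpolates between the
quasiparticle mass $m^\ast$ and $2m^\ast$. The depletion persists at
half-integer $p$, and the amplitude of the free-energy oscillations lies
between $p^{-1}$ and $p^{-(3-t)/(4-2t)}\sqrt{\ln p}$. A scaling argument
indicates that the upper bound gives the true exponent. With a gate at a
distance of order $R_c$, the amplitude is shown to be of order $1/p$.
\end{abstract}

\narrowtext

\section{Introduction}
\label{sec:intro}

Near $\nu=1/2$ a two-dimensional electron gas behaves as a Fermi sea of
composite fermions, which move in a weak effective field $B$ and are
coupled to a fluctuating gauge field.\cite{Jain,HLR} The Hall states at
$\nu=p/(2p+1)$ are the quantum oscillations of this Fermi sea, and their
temperature dependence is a standard source of experimental values for
the effective mass.\cite{Du} For Coulomb interactions the quasiparticle
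mass is\cite{HLR,SH} $m^\ast\simeq(2\epsilon k_F/\pi e^2)\ln p$, where
$\epsilon$ is the dielectric constant. Lee, Mucciolo, and Smith\cite{LMS}
(LMS) found that a different mass enters the oscillations. They combined
the mass renormalization with the dephasing caused by thermal gauge
fluctuations,\cite{Aronov} and obtained for $T\gg\omega_c$ a suppression
factor which can be written as
\begin{equation}
A_0\simeq e^{-2\pi^2T/\omega_c}\,p^{-t},\qquad t=\frac{T}{T_0},\qquad
T_0=\frac{e^2}{8\pi\epsilon R_c}\;.
\label{eq:LMS}
\end{equation}
Here $R_c=k_F/B$ is the cyclotron radius and $\omega_c=B/m$ contains the
mean-field mass $m\sim\epsilon k_F/e^2$. The Lifshitz-Kosevich formula
with the mass $m^\ast$ would give $p^{-t/2}$, so Eq.~(\ref{eq:LMS})
corresponds to a mass $2m^\ast$.

Equation~(\ref{eq:LMS}) treats the gauge fluctuations as if there were no
Landau levels. Several authors have gone beyond this assumption. Kim
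{\it et al.}\cite{Kim} calculated the compressibility at $T\ll\omega_c$ to
lowest order, with a gap inserted in the gauge propagator, and Curnoe and
Stamp\cite{Curnoe} kept the oscillating part of the self energy. Fritz
and Sachdev\cite{Fritz} included the oscillating part of the gauge
propagator to first order in the dirty limit. More recently, Nosov, Wu,
and Raghu\cite{Nosov} treated a three-dimensional marginal Fermi liquid
in Eliashberg theory, and Wang\cite{Wang} treated a two-dimensional Fermi
liquid by bosonization. Closest to our subject is the observation of
Motrunich\cite{Motrunich} and of Sodemann, Chowdhury, and
Senthil\cite{Sodemann} that a {\it uniform} emergent field, treated in
mean field theory, locks to an integer filling at low temperature. None
of these works sums the reaction of the Landau levels on the spatially
fluctuating thermal field to all orders.

In this paper we do so for $p\to\infty$ at fixed $t$. We consider two
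quantities, defined precisely in Sec.~\ref{sec:model}: the contribution
$K(\theta)$ of one cyclotron orbit to the depletion of the density of
states, where $\theta=2\pi p$ (mod $2\pi$), and the amplitude $A$ of the
free-energy oscillations. The LMS approximation gives $K=A_0\cos\theta$
and $A=A_0$. We show that these values are asymptotically exact for
$t>1$, whereas for $0<t<1$
\begin{eqnarray}
&&K(\theta)\asymp p^{-t/(2-t)}\quad\mbox{for every }\theta,
\label{eq:mainK}\\
&&\frac{c}{p}\le A\le c'\,p^{-\gamma}\sqrt{\ln p}\;,\qquad
\gamma=\frac{3-t}{4-2t}\;.
\label{eq:mainA}
\end{eqnarray}
Throughout, $c,c',\ldots$ are positive constants which depend only on $t$
and may change from line to line, and $a\asymp b$ means $cb\le a\le c'b$.

The effective theory is obtained in Sec.~\ref{sec:model} by semiclassical
approximations of the same kind as those of LMS. Within that theory the
results just stated are proved: the case $t>1$ in Sec.~\ref{sec:range},
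and the case $t<1$ in Secs.~\ref{sec:mass} and \ref{sec:osc}. In
Sec.~\ref{sec:walls} we argue, without proof, that $\gamma$ is the exact
exponent of $A$. Experiments are discussed in Sec.~\ref{sec:exp}, and
Sec.~\ref{sec:summary} contains our conclusions.

\section{Effective theory for the cyclotron flux}
\label{sec:model}

We set $\hbar$, $k_B$, and the speed of light to unity and absorb the
charge in $B$. The filling factor $p=k_F^2/2B$ need not be an integer.
Over one period of $\theta$ its variation in smooth factors is
negligible. With $\ell=B^{-1/2}$ we have $k_FR_c=2p$ and
$R_c/\ell=\sqrt{2p}$.

We call {\it slow} the transverse gauge modes with zero Matsubara
frequency and $q<\Lambda$, where $1/R_c\ll\Lambda\ll1/\ell$. The other
modes are {\it fast}. Flux attachment ties $\nabla\times{\bf a}$ to the
density, so the slow modes are weighted by their Coulomb
energy:\cite{HLR}
\begin{equation}
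\langle|a_{\bf q}|^2\rangle=TD(q),\qquad D(q)=\frac{8\pi\epsilon}{e^2q}\;.
\end{equation}

Consider first the fermions in a fixed slow field. In a uniform field the
leading harmonic of their free energy is
$-2Te^{-2\pi^2T/\omega_c}\cos\theta$ per flux quantum, and $\theta$ is the
action of a cyclotron orbit. The slow field adds to the action of the
orbit centered at ${\bf X}$ the Aharonov-Bohm phase
$\Phi({\bf X})=\oint{\bf a}\cdot d{\bf l}$. Hence\cite{Aronov}
\begin{equation}
\frac{\Omega_{\rm osc}}{T}=-2y\,\frac{B}{2\pi}\int d^2X\,
\cos[\theta+\Phi({\bf X})]\;,
\label{eq:orbit}
\end{equation}
where $y$ is the thermal factor of one orbit dressed by the fast modes.
It is given by\cite{Fowler,LMS}
$y=\exp\{-(2\pi/\omega_c)[\pi T+i\Sigma(i\pi T)]\}$, with
\begin{equation}
i\Sigma(i\pi T)=\frac{v_FT}{2\pi}\sum_{n}{\rm sgn}(\pi T+\Omega_n)
\int_{\rm fast}dq\,D(q,i\Omega_n),\qquad \Omega_n=2\pi nT.
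\end{equation}
The terms $\pm n$ cancel for $n\ne0$, as is well known for the first
Matsubara frequency.\cite{Fowler,Martin} The term $n=0$, with
$\Lambda<q<k_F$, gives
\begin{equation}
y\asymp e^{-2\pi^2T/\omega_c}\,(\Lambda/k_F)^t\;.
\label{eq:y}
\end{equation}
At fixed $t$ the first factor does not depend on $p$.

From now on lengths are measured in units of $R_c$, so that
$1\ll\Lambda\ll\sqrt p$ and there are $p/\pi$ flux quanta per unit area.
Since $|\Phi_{\bf q}|=2\pi|J_1(q)a_{\bf q}|$, the spectrum of $\Phi$ is
\begin{equation}
C(q)=4\pi^2t\,\frac{J_1^2(q)}{q}\quad(q<\Lambda),\qquad
C(q)=0\quad(q>\Lambda).
\label{eq:C}
\end{equation}
The vanishing of $C(0)$ expresses the fact that the mean density is
fixed. Integration over the slow modes leaves the partition function
\begin{equation}
Z(\theta)=\left\langle\exp\left\{2z\int d^2X\,
\cos[\theta+\Phi({\bf X})]\right\}\right\rangle_C,\qquad z=\frac{py}{\pi},
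\label{eq:Z}
\end{equation}
where $\langle\ldots\rangle_C$ is the Gaussian average with spectrum
(\ref{eq:C}).

The following terms have been omitted from Eq.~(\ref{eq:Z}).
(i) The orbit center drifts by about $\ell^2|\nabla\Phi|$ in one
revolution, which changes the phase by $O(\Lambda^2/p)$.
(ii) The smooth diamagnetic energy of the fermions, and the slow scalar
potential, which the Fermi sea screens, give corrections of relative
order $\Lambda/p$ to the dephasing exponent.
(iii) Repeated traversals of an orbit, and the exchange of fast modes
between two orbits, are of second order in $y$. They are periodic in
$\theta+\Phi$. Apart from a constant, which belongs to the smooth
background, they are of relative order $z/\Lambda^2$ at most.
We shall see that $\Lambda$ can be chosen so that all three parameters
tend to zero as $p\to\infty$.

Equation~(\ref{eq:Z}) is the theory which we analyze, and no further
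approximation is made before Sec.~\ref{sec:walls}. We work on a large
periodic square of area $S$, where the average is a finite-dimensional
integral. All bounds hold uniformly for sufficiently large $S$, and we
write sums over ${\bf q}$ as integrals. Define
\begin{equation}
P(\theta)=\frac{\ln Z(\theta)}{S},\qquad
\Delta(\theta)=P(0)-P(\theta),\qquad
\rho(\theta)=z\frac{\partial P}{\partial z}
=2z\langle\cos(\theta+\Phi)\rangle_\theta\;,
\end{equation}
where $\langle\ldots\rangle_\theta$ is the average with the full weight
in Eq.~(\ref{eq:Z}). The free energy per flux quantum is $-\pi TP/p$.
The two quantities of interest are
\begin{equation}
K(\theta)=y\langle\cos(\theta+\Phi)\rangle_\theta
=\frac{\pi\rho(\theta)}{2p},\qquad
A=\frac{\pi}{4p}\max_\theta\Delta(\theta).
\label{eq:defKA}
\end{equation}
The first is the thermally weighted phase factor studied by LMS, now
averaged in the interacting ensemble. A positive $K$ means that the
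density of states at the Fermi level is depleted. The second is a quarter
of the peak-to-peak variation of the free energy per flux quantum, in
units of $T$. It measures the de Haas-van Alphen effect.

We shall use two properties of the spectrum, both of which follow from
$|J_1(q)|\le q/2$ and $J_1^2(q)=(1-\sin2q)/\pi q+O(q^{-2})$:
\begin{eqnarray}
&&C(q)\le c\min(q,q^{-2}),\label{eq:Cbound}\\
&&\sigma_k\equiv\int_{q<k}\frac{d^2q}{(2\pi)^2}\,C(q)=2t\ln k+O(1),
\qquad 1\le k\le\Lambda.\label{eq:sigma}
\end{eqnarray}
To first order in $z$ we have $P=2\zeta\cos\theta$, where
\begin{equation}
\zeta=ze^{-\sigma_\Lambda/2}\equiv\frac{pA_0}{\pi}\asymp p^{1-t}\;.
\label{eq:zeta}
\end{equation}
The cutoff has cancelled between Eqs.~(\ref{eq:y}) and (\ref{eq:sigma}),
and $A_0=ye^{-\sigma_\Lambda/2}$ is the factor (\ref{eq:LMS}). Thus the
LMS result is the first term of an expansion whose parameter is not
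$A_0$ but $pA_0$. The reason is that a fluctuation of wavelength $R_c$
acts on about $p$ orbits at once.

Since $z\asymp\zeta\Lambda^t$, the condition $z\ll\Lambda^2$ holds
automatically for $t>1$. For $t<1$ it reads $\Lambda\gg\kappa$, where
\begin{equation}
\kappa=\zeta^{1/(2-t)}\asymp p^{(1-t)/(2-t)}\;.
\label{eq:kappa}
\end{equation}
This is compatible with $\Lambda\ll\sqrt p$ for every $t>0$, and we
assume it in what follows.

\section{Range of validity of the dephasing formula}
\label{sec:range}

Our first tool bounds the error made when a set of modes is replaced by
its Debye-Waller factor. Let $C=C'+C''$ with $C',C''\ge0$, and let
$\sigma''$ be the variance of the field with spectrum $C''$. Displaying
the spectrum and the coupling as arguments of $P$, we have for any
$\theta$
\begin{equation}
0\le P[C,z]-P[C',ze^{-\sigma''/2}]\le2z^2\max_qC''(q)\;.
\label{eq:step}
\end{equation}
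The proof is given in Appendix~\ref{app:A}.

Let $P_k$ be the value of $P$ when only the modes with $q<k$ are kept and
the coupling is $z_k=\zeta e^{\sigma_k/2}$. Then $P_\Lambda=P$ and
$P_0=2\zeta\cos\theta$. For $k\ge1$ we have $z_k\asymp\zeta k^t$, and
Eqs.~(\ref{eq:step}) and (\ref{eq:Cbound}) give
\begin{equation}
0\le P_1-P_0\le c\zeta^2,\qquad
0\le P_{k'}-P_k\le c\zeta^2k^{2t-2}\quad
\mbox{for } k\le k'\le\min(2k,\Lambda).
\label{eq:shell}
\end{equation}
Summing over $k=1,2,4,\ldots$ we find, for all $\zeta$,
\begin{equation}
0\le P(\theta)-2\zeta\cos\theta\le c\,\zeta^2\times
\left\{\begin{array}{ll}\Lambda^{2t-2}\;,&t>1,\\ 1\;,&t<1.
\end{array}\right.
\label{eq:first}
\end{equation}

For $t>1$ the error relative to $\zeta$ is at most of order
$\zeta\Lambda^{2t-2}\asymp(\Lambda^2/p)^{t-1}$, which tends to zero. The
same estimate carries over to $\rho$. Indeed $P$ is convex in $z$ and
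vanishes at $z=0$, so that
\begin{equation}
P(z)\le\rho\le P(2z)-P(z)\;.
\label{eq:convex}
\end{equation}
We conclude that
\begin{equation}
K(\theta)=A_0[\cos\theta+o(1)],\qquad A=A_0[1+o(1)]\qquad(t>1).
\label{eq:above}
\end{equation}
The LMS formula therefore survives to all orders in the slow field at
every temperature above $T_0$.

\section{Screening and the apparent mass}
\label{sec:mass}

For $t<1$ the parameter $\zeta$ is large. We now show that $\kappa$ takes
the place of $1/R_c$ as the infrared cutoff of the dephasing.

For an upper bound on $P$ we stop the iteration (\ref{eq:shell}) at
$k=\kappa$ and use $P_\kappa\le2z_\kappa$. The sum over shells converges
because $t<1$. Since $\zeta\kappa^t=\kappa^2$,
\begin{equation}
P(\theta)\le c\zeta\kappa^t+c\zeta^2\kappa^{2t-2}\le c'\kappa^2\;.
\label{eq:Pup}
\end{equation}
The same bound, with another constant, holds when $z$ is doubled.

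For a lower bound we use the variational principle with a massive
Gaussian trial state,\cite{Coleman} of spectrum $\tilde C=C/(1+k^2C)$,
where $1\le k\le\Lambda$. If $\tilde\sigma$ is its variance, Jensen's
inequality gives
\begin{equation}
P(0)\ge2ze^{-\tilde\sigma/2}-\frac12\int\frac{d^2q}{(2\pi)^2}\,
s(k^2C),\qquad s(x)=\ln(1+x)-\frac{x}{1+x}\;.
\end{equation}
The function $s$ is increasing and obeys
$s(x)\le\min[x^2/2,\ln(1+x)]$. With $C\le c/q^2$ the integral is
therefore at most $ck^2$. Using $\tilde C\le k^{-2}$ for $q<k$ and
$\tilde C\le C$ for $q>k$, we also have
$\tilde\sigma\le1/4\pi+\sigma_\Lambda-\sigma_k$. Hence
\begin{equation}
P(0)\ge c_1\zeta k^t-c_2k^2\;.
\end{equation}
Choose $k=\delta\kappa$, with $\delta$ a small constant such that
$c_1\delta^t>c_2\delta^2$. For large $p$ this $k$ is in the allowed
range, and we obtain
\begin{equation}
P(0)\ge c\kappa^2\;.
\label{eq:Plow}
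\end{equation}

Equations~(\ref{eq:Pup}), (\ref{eq:Plow}), and (\ref{eq:convex}) imply
$\rho(0)\asymp\kappa^2$. At the Jain fractions we thus have
\begin{equation}
K(0)\asymp\frac{\kappa^2}{p}\asymp A_0\kappa^t\asymp p^{-t/(2-t)}
\qquad(t<1).
\label{eq:K0}
\end{equation}
The factor $\kappa^t$ is just what results if the fluctuations with
$q<\kappa$ are removed from the dephasing.

If we write $K(0)=\exp(-2\pi^2Tm_{\rm eff}/B)$ and note that
$2\pi^2Tm^\ast/B=(t/2)\ln p$, then to leading order in $\ln p$
\begin{equation}
\frac{m_{\rm eff}}{m^\ast}=\left\{\begin{array}{ll}
2/(2-t)\;,&t<1,\\ 2\;,&t>1.\end{array}\right.
\label{eq:meff}
\end{equation}
The Stern-Halperin mass and the LMS mass are the two ends of one curve.
The logarithm of $K(0)$ is not linear in $T$ below $T_0$, and no
temperature-independent mass describes it there.

\section{Suppression of the oscillations below $T_0$}
\label{sec:osc}

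Equation~(\ref{eq:K0}) exceeds $A_0$, which might suggest that the
oscillations are enhanced. In fact they are reduced, because the gauge
field can recover almost all of the free energy $P(0)$ at any filling.

To see this, shift $\Phi\to\Phi+h$ in $Z(\theta)$, where $h$ contains
only modes with $C(q)>0$. The ratio $Z(\theta)/Z(0)$ becomes the average,
in the interacting ensemble at $\theta=0$, of $e^W$, with
\begin{equation}
W=\int d^2X\left\{2z\cos(\theta+h+\Phi)-2z\cos\Phi
-hC^{-1}\Phi-\frac12hC^{-1}h\right\}.
\end{equation}
This ensemble is translation invariant and symmetric under
$\Phi\to-\Phi$, so $\langle\Phi\rangle_0=\langle\sin\Phi\rangle_0=0$.
The inequality $\langle e^W\rangle_0\ge e^{\langle W\rangle_0}$ gives
\begin{equation}
\Delta(\theta)\le\frac1S\int d^2X\left\{\frac12hC^{-1}h
+\rho(0)\,[1-\cos(\theta+h)]\right\}.
\label{eq:shift}
\end{equation}
All fluctuation effects enter through the single number
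$\rho(0)\le\bar\rho\equiv c\kappa^2$.

For $0<\theta<2\pi$, let $g$ be a pattern of stripes of period
$2\pi/q_0$, equal to $2\pi-\theta$ on a fraction $\theta/2\pi$ of each
period and to $-\theta$ on the rest. Its mean is zero, its Fourier
coefficients obey $|g_n|\le2/|n|$, and $\theta+g$ is everywhere a
multiple of $2\pi$. Hence $1-\cos(\theta+h)\le(h-g)^2/2$. The resulting
quadratic form is minimized by $h_n=g_n\bar\rho C/(1+\bar\rho C)$, with
$C$ taken at $|n|q_0$, and
\begin{equation}
\Delta(\theta)\le4\sum_{n=1}^\infty\frac{w(nq_0)}{n^2},\qquad
w(q)=\frac{\bar\rho}{1+\bar\rho\,C(q)}\;.
\label{eq:stripe}
\end{equation}
The function $w$ is large near the zeros of $J_1$, since at these wave
numbers no gauge field can modulate $\Phi$. We control them by averaging
over $Q\le q_0\le2Q$, with $Q<1$. As shown in Appendix~\ref{app:B}, the
result is
\begin{equation}
\Delta(\theta)\le c\left(\frac1Q+Q\kappa\ln\kappa\right).
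\label{eq:Q}
\end{equation}
The first term is the Coulomb energy of the stripes and the second is the
cost of their boundaries. Taking $Q=(\kappa\ln\kappa)^{-1/2}$ we find
\begin{equation}
\Delta(\theta)\le c\,(\kappa\ln\kappa)^{1/2}\;.
\label{eq:Dup}
\end{equation}
With Eqs.~(\ref{eq:defKA}) and (\ref{eq:kappa}), this is the upper bound
in Eq.~(\ref{eq:mainA}). It is smaller than $A_0$ by a power of $p$ for
every $t<1$, because
\begin{equation}
\gamma-t=\frac{(1-t)(3-2t)}{4-2t}>0\;.
\end{equation}
At $T=T_0/2$, for example, the exponent is at least $5/6$ instead of
$1/2$.

The lower bound follows from a correlation inequality, proved in
Appendix~\ref{app:A}: $\Delta(\theta)$ {\it does not decrease when $z$ is
increased or when $C$ is decreased}. In particular $\Delta\ge0$, and we
may lower $\zeta$ to any constant $\zeta_0$. For $\zeta_0$ small enough,
Eq.~(\ref{eq:first}) gives
\begin{equation}
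\Delta(\pi)\ge4\zeta_0-c\zeta_0^2>0\;.
\label{eq:Dlow}
\end{equation}
Thus $A\ge c/p$, which completes the proof of Eq.~(\ref{eq:mainA}).

We can now determine $K$ at any filling. By Eqs.~(\ref{eq:Plow}) and
(\ref{eq:Dup}), $P(\theta)=P(0)-\Delta(\theta)\ge c\kappa^2$ for large
$p$. Together with Eqs.~(\ref{eq:Pup}) and (\ref{eq:convex}) this gives
$\rho(\theta)\asymp\kappa^2$, which is Eq.~(\ref{eq:mainK}). At
half-integer $p$ the density of states is therefore depleted, although
the formula $K=A_0\cos\theta$ predicts a maximum there. The local filling
$p+\Phi/2\pi$ is attracted to the integers even when the mean filling
lies halfway between two of them.

The two bounds on $A$ meet if the interaction is screened by a gate at a
distance $d$ of order $R_c$. The spectrum is then $C(q)/(1-e^{-2qd})$,
and at fixed gate voltage the uniform mode is present, with
$C(0)=\pi^2t/2d$. This spectrum is bounded by $c\min(1,q^{-2})$ and still
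obeys Eq.~(\ref{eq:sigma}), with constants that now depend on $d$. These
are the only properties needed for Eq.~(\ref{eq:Dlow}). On the other
hand, the constant shift $h=-\theta$, with $|\theta|\le\pi$, is now
allowed in Eq.~(\ref{eq:shift}), and gives
$\Delta\le\theta^2/2C(0)\le d/t$. Hence
\begin{equation}
A\asymp1/p\qquad(t<1,\ d\sim R_c).
\label{eq:gate}
\end{equation}
In this geometry the exponent of the amplitude stops changing at $T_0$.

\section{Domain walls}
\label{sec:walls}

We expect that without a gate the upper bound (\ref{eq:Dup}) is attained
up to logarithms. The reasoning in this section is a scaling argument and
not a proof, and none of the preceding results depends on it.

Modes with $q\gg\kappa$ mainly renormalize the coupling, by
Eq.~(\ref{eq:shell}). What remains is a sine-Gordon theory with a cutoff
of order $\kappa$ and a dimensionless coupling of order one. Its spectrum
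is nonlocal, but for $q\gg1$ it is bounded by $8\pi t/q^2$ to leading
order, and increasing the spectrum can only lower $\Delta$. We may
therefore compare with the ordinary sine-Gordon theory, with spectrum
$\beta^2/q^2$ and $\beta^2=8\pi t$. For $\beta^2<8\pi$, which is precisely
the range $t<1$, that theory has massive
solitons.\cite{Coleman,Zam} The soliton mass, here of order $\kappa$, is
the line tension of a wall between adjacent minima of the cosine.

On scales larger than $1/\kappa$ we then write
$\theta+\Phi=2\pi n({\bf X})$ with integer $n$, as for other
Coulomb-frustrated systems.\cite{Ortix} Let $\theta=\pi$ and $u=n-1/2$,
and denote spatial averages by a bar. Since $C(q)\le cq$, the cost per
unit area is at least of order
\begin{equation}
\kappa\,\overline{|\nabla u|}+E,\qquad E=\overline{u\,|q|^{-1}u}\;.
\end{equation}
If $u_L$ is $u$ smoothed with a Gaussian of width $L$, then
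$\overline{|u-u_L|}\le cL\,\overline{|\nabla u|}$ and
$\overline{u_L^2}\le cE/L$. Because $|u|\ge1/2$ everywhere, either
$\overline{|\nabla u|}\ge c/L$ or $E\ge cL$. With $L=\sqrt\kappa$ the
cost is at least of order $\sqrt\kappa$ in both cases. This matches
Eq.~(\ref{eq:Dup}) and gives $A=p^{-\gamma+o(1)}$.

The corresponding state is a mixture of two neighboring Jain liquids,
with domains of size about $R_c\sqrt\kappa$ and walls of width
$R_c/\kappa$. It is a relative of Condon domains\cite{Motrunich,Sodemann}
and of the stripes found in high electronic Landau
levels\cite{Koulakov} and proposed for composite fermions.\cite{LSJ}
The possibility of phase separation within the Jain series has been
raised before.\cite{Praz}

\section{Comparison with experiments}
\label{sec:exp}

The temperature $T_0=e^2k_F/16\pi\epsilon p$ contains no effective mass.
In GaAs, with half filling at 10~T, we have $e^2k_F/\epsilon\approx160$~K
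and $T_0\approx3.2\ {\rm K}/p$. If the mean-field mass is written as
$1/m=\alpha e^2/\epsilon k_F$, then $T_0=\omega_c/8\pi\alpha$. The values
$\alpha\approx0.15$--$0.20$ obtained in Refs.~\onlinecite{LMS} and
\onlinecite{Morf} give $2\pi^2T_0/\omega_c\approx4$--$5$. The range
$T\gg\omega_c$ assumed by LMS thus lies safely above $T_0$, but the range
in which the oscillations are large lies below it.

At fixed temperature $t$ grows in proportion to $p$.
Equation~(\ref{eq:meff}) then makes $m_{\rm eff}$ rise faster than
logarithmically as $\nu=1/2$ is approached, until $t=1$. This trend has
the same sign as the one reported by Du {\it et al.}\cite{Du} We do not
attempt a fit. The experimental values of $\ln p$ are not large, disorder
has been omitted, and we have calculated equilibrium quantities. Below
$T_0$ the conductivity may depend on the domain pattern and need not
follow the density of states. A direct test would be a measurement of the
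magnetization. Our results imply that its oscillations fall below the
extrapolation from high temperature once the extrapolated suppression
factor exceeds a number of order $1/p$.

\section{Summary and conclusions}
\label{sec:summary}

We have extended the theory of the thermal damping of composite-fermion
oscillations to all orders in the coupling between the Landau levels and
the slow gauge field. The limit is $p\to\infty$ at fixed $T/T_0$, which
implies $T\gg B/m^\ast$, so the activated regime is not covered. Within
the semiclassical theory (\ref{eq:Z}), we have proved that the LMS factor
is asymptotically exact above $T_0=e^2/8\pi\epsilon R_c$ and fails at all
lower temperatures. There the depletion of the density of states has the
exponent $t/(2-t)$, which connects the quasiparticle mass to the LMS
mass, while the oscillations of the free energy are smaller than the LMS
value by a power of $p$. Their exponent equals 1 for a gate at a distance
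of order $R_c$. Without a gate it lies between $(3-t)/(4-2t)$ and 1. That
it equals the former value is supported by the domain-wall argument, but
has not been proved.

\appendix
\section{}
\label{app:A}

We first prove Eq.~(\ref{eq:step}), by the interpolation of covariances
familiar from renormalization-group treatments of the sine-Gordon
theory.\cite{BK} For $0\le\lambda\le1$ let $\Phi$ have the spectrum
$C'+\lambda C''$, and put
\begin{equation}
V_\lambda=2z(\lambda)\int d^2X\cos(\theta+\Phi),\qquad
z(\lambda)=ze^{-(1-\lambda)\sigma''/2}\;.
\end{equation}
Differentiating the Gaussian measure with respect to $\lambda$ is
equivalent to applying the operator
$\frac12\int d^2X\,d^2Y\,C''({\bf X}-{\bf Y})\,
\delta^2/\delta\Phi({\bf X})\delta\Phi({\bf Y})$ to $e^{V_\lambda}$. When
both derivatives act on the same cosine they give
$-\sigma''V_\lambda/2$, which cancels
$\partial V_\lambda/\partial\lambda$. With
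$\psi=\sin(\theta+\Phi)$, the remaining term is
\begin{equation}
\frac{dP}{d\lambda}=\frac{2z^2(\lambda)}{S}\left\langle\int d^2X\,d^2Y\,
\psi({\bf X})\,C''({\bf X}-{\bf Y})\,\psi({\bf Y})\right\rangle,
\end{equation}
where the average includes the weight $e^{V_\lambda}$. By Parseval's
identity and $\psi^2\le1$, the double integral lies between 0 and
$S\max_qC''(q)$ for every configuration. Since $z(\lambda)\le z$,
integration over $\lambda$ gives Eq.~(\ref{eq:step}).

The monotonicity of $\Delta$ follows from Ginibre's method of duplicate
variables.\cite{Ginibre} Write $Z(0)Z(\theta)$ as an average over
independent fields $\Phi$ and $\Phi'$, and set $\Phi=\phi-\chi$ and
$\Phi'=\phi+\chi$. Under the Gaussian measure, $\phi$ and $\chi$ are
independent and identically distributed. For any real linear functional
$l$,
\begin{eqnarray}
\cos\Phi+\cos(\theta+\Phi')&=&2\cos(\phi+\theta/2)\cos(\chi+\theta/2),
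\label{eq:G1}\\
\cos\Phi-\cos(\theta+\Phi')&=&2\sin(\phi+\theta/2)\sin(\chi+\theta/2),
\label{eq:G2}\\
l(\Phi')^2-l(\Phi)^2&=&4\,l(\phi)\,l(\chi).\label{eq:G3}
\end{eqnarray}
By Eq.~(\ref{eq:G1}), the Taylor series of the joint Boltzmann weight is
a superposition, with positive coefficients, of products
$F[\phi]F[\chi]$ with $F$ real. This form is preserved on multiplication
by Eq.~(\ref{eq:G2}) or (\ref{eq:G3}), and each such product has the
Gaussian average $\langle F\rangle^2\ge0$. Therefore
\begin{equation}
\langle\cos\Phi\rangle_0\ge\langle\cos(\theta+\Phi)\rangle_\theta,\qquad
\langle l(\Phi)^2\rangle_\theta\ge\langle l(\Phi)^2\rangle_0\;.
\end{equation}
The first inequality states that $\partial\Delta/\partial z\ge0$. The
second states that $\Delta$ does not decrease when a positive multiple of
$l(\Phi)^2$ is added to the Gaussian action. Any increase of $C^{-1}$ is
a sum of such terms.

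\section{}
\label{app:B}

Here we obtain Eq.~(\ref{eq:Q}) from Eq.~(\ref{eq:stripe}). The latter
holds for each $q_0$ allowed by the periodic boundary conditions, and
hence for the average over $Q\le q_0\le2Q$. For large $S$ this gives
\begin{equation}
\Delta\le\frac4Q\sum_{n=1}^\infty\frac1{n^3}\int_{nQ}^{2nQ}dq\,w(q)
\le cQ\int_Q^\infty dq\,\frac{w(q)}{q^2}\;.
\label{eq:avg}
\end{equation}
In the last step we interchanged the sum and the integral and used
$\sum_{n\ge q/2Q}n^{-3}\le c(Q/q)^2$ for $q\ge Q$. We divide the integral
into three ranges.

For $Q\le q\le2$ we have $C(q)\ge cq$ and so $w\le c/q$. This range
contributes at most $c/Q^2$ to the integral.

For $2\le q\le\Lambda$, let $r(q)$ be the distance from $q$ to the
nearest positive zero of $J_1$. The zeros are simple, and the asymptotic
forms of $J_1$ and $J_1'$ imply $J_1^2(q)\ge c\,r^2/q$. Hence
$C(q)\ge c\,r^2/q^2$. The points nearest to the $j$th zero form an
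interval of bounded length on which $q\asymp j$, and on this interval
\begin{equation}
\int dq\,w(q)\le2\int dr\,\frac{\bar\rho}{1+c\bar\rho\,r^2/j^2}
\le c'\min\left(\bar\rho,\;j\sqrt{\bar\rho}\right).
\end{equation}
Since $\bar\rho=c\kappa^2$, the contribution of this range is at most
\begin{equation}
c\sum_{j=1}^\infty\min\left(\frac{\kappa^2}{j^2},\frac{\kappa}{j}\right)
\le c'\kappa\ln\kappa\;.
\end{equation}

For $q>\Lambda$ we have $w=\bar\rho$, and the contribution is
$\bar\rho/\Lambda\le c\kappa$. Inserting the three estimates in
Eq.~(\ref{eq:avg}) yields Eq.~(\ref{eq:Q}).

\end{document}
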